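\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\E}{\mathcal E}
\newcommand{\ptl}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\norm}[1]{\|#1\|}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the minimal energy theorem\\ for Landau--Lifshitz traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Laire proved that, in dimensions two, three and four, the easy-plane Landau--Lifshitz equation has no nontrivial uniformly continuous traveling wave with small energy and speed at most one. We give a short proof of this theorem, which works in every dimension $N\geq 2$ and for merely continuous waves. It replaces the analysis of the Gross--Pitaevskii kernels by three integral identities and the Sobolev inequality.
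\end{abstract}

\section{Introduction}

The magnetization of a ferromagnet with easy-plane anisotropy is governed by the Landau--Lifshitz equation
\begin{equation*}
\ptl_t m+m\times(\Delta m-m_3e_3)=0,\qquad m:\R\times\R^N\to\S^2,
\end{equation*}
where $e_3=(0,0,1)$. The associated energy is
\begin{equation*}
E(m)=\int_{\R^N}e(m)\,dx,\qquad e(m)=\frac12\left(\abs{\grad m}^2+m_3^2\right).
\end{equation*}
A traveling wave of speed $c$ is a solution $m(t,x)=u(x_1-ct,x_2,\dots,x_N)$. The equation for its profile is
\begin{equation}\label{TW}
-\Delta u=\abs{\grad u}^2u+u_3^2u-u_3e_3+c\,u\times\ptl_1u. \tag{TW$_c$}
\end{equation}
We understand \eqref{TW} in the sense of distributions, for $u$ in
\begin{equation*}
\E(\R^N)=\{u\in H^1_{\loc}(\R^N;\R^3):\ \abs{u}=1\text{ a.e.},\ E(u)<\infty\}.
\end{equation*}
A solution in this space is called trivial if it is constant.

\subsection{The lower bound for the energy}

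Our purpose is to give an elementary proof of the following result.

\begin{teo}\label{main}
For each $N\geq2$ there is $\mu=\mu(N)>0$ with the following property. Let $c\in[0,1]$ and let $u\in\E(\R^N)$ be a nontrivial solution of \eqref{TW}, assumed continuous if $N\geq3$. Then
\begin{equation*}
E(u)\geq\mu.
\end{equation*}
\end{teo}

For $N\in\{2,3,4\}$ and $c\in(0,1]$, with uniform continuity in place of continuity, this is the main theorem of de Laire \cite[Theorem~1.1]{dL}. The universal constant in his statement can be taken to be $\min\{\mu(2),\mu(3),\mu(4)\}$.

Nontrivial waves were computed numerically by Papanicolaou and Spathis \cite{PS} and constructed for small speeds by Lin and Wei \cite{LW}. In a recent preprint, Juneman, Li and Wei \cite{JLW} obtain weak solutions for all $c\in(0,1)$ and $N\geq2$. For $N\geq3$ their solutions can have arbitrarily small energy, so the continuity assumption cannot be dropped. The theorem also fails for $N=1$, where the waves are explicit and have energy $2\sqrt{1-c^2}$ (see \cite{dL}).

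\subsection{The approach through the Gross--Pitaevskii kernels}

For the Gross--Pitaevskii equation, waves of small energy were excluded by B\'ethuel, Gravejat and Saut \cite{BGS} for $N=3$ and by de Laire \cite{dLGP} in higher dimensions. Chiron and Mari\c{s} \cite{CM} treated general nonlinearities, including a degenerate two-dimensional case.

The proof in \cite{dL}, the only earlier one we know for \eqref{TW}, builds on these works. It first shows that small energy forces $\abs{u_3}\leq1/2$ and a uniform gradient bound. This takes quantitative Wente and $H^2$ estimates for $N=2$. For $N=3$ and $N=4$ it takes two further arguments, based on an iteration of $L^p$ bounds and on an estimate of Moser that is limited to $N\leq 4$. Then $u_3$ is expressed through a convolution equation. Estimates for the Fourier multiplier
\begin{equation*}
\frac{\abs{\xi}^2}{\abs{\xi}^4+\abs{\xi}^2-c^2\xi_1^2},
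\end{equation*}
uniform up to $c=1$, bound a norm of $u_3$ by a power of the energy, and integral identities bound the energy by a power of that norm. Both bounds are proved separately for $N=2$ and $N\geq3$.

\subsection{Outline of the proof of Theorem~\ref{main}}

By classical arguments, recalled in the Appendix, the solutions in Theorem~\ref{main} are smooth. We use this fact only qualitatively. As in \cite{dL}, the first step is to keep $u$ away from the poles.

\begin{prop}\label{prop-small}
Let $N\geq2$. There is $\ve_0=\ve_0(N)>0$ such that every smooth solution $u\in\E(\R^N)$ of \eqref{TW} with $c\in[0,1]$ and $E(u)\leq\ve_0$ satisfies $\norm{u_3}_{L^\infty}\leq1/2$.
\end{prop}

We prove this in Section~\ref{sec-small} with two standard tools for smooth harmonic maps, the monotonicity formula and Schoen's choice of a worst point \cite{Schoen}. The lower order terms in \eqref{TW} disturb neither of them, whatever the dimension.

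The main simplification is the next inequality, which replaces both the multiplier estimates and the upper bounds for the energy.

\begin{prop}\label{prop-key}
Let $N\geq2$, $c\in[0,1]$, and let $u\in\E(\R^N)$ be a smooth solution of \eqref{TW} with $\norm{u_3}_{L^\infty}\leq1/2$. Then
\begin{equation}\label{key}
\int_{\R^N}\abs{\grad u_3}^2\leq 2Nc^2\int_{\R^N}u_3^4.
\end{equation}
\end{prop}

By the Sobolev inequality, the right-hand side of \eqref{key} is at most a constant times $E(u)^{2/N}\int\abs{\grad u_3}^2$, and the theorem follows.

Proposition~\ref{prop-key} is deduced in Section~\ref{sec-id} from three identities. Two of them, the identity for the phase $\theta$ of $u_1+iu_2$ and the Pohozaev identity, are versions of those in \cite[Sections~4 and~5]{dL}. The idea of estimating $\ptl_1\theta-cu_3$ is also used there for $N=2$, following \cite{CM}. What we add is the observation that, on testing the equation for $u_3$ with $u_3/(1-u_3^2)$, the indefinite quadratic terms are exactly those evaluated by the other two identities. Eliminating them leaves a positive multiple of $\int\abs{\grad u_3}^2$, with no loss as $c\to1$. The same principle gives the familiar lower bound for the mass of standing waves of the critical Schr\"odinger equation (see \cite{Weinstein}). No result of \cite{dL} is assumed below.

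\paragraph{Notations.} Integrals and norms are over $\R^N$ unless a domain is indicated. We write $B(y,r)$, or $B_r$, for an open ball, $\mathbf e_1$ for the first basis vector of $\R^N$, and $\grad^\perp=(-\ptl_2,\ptl_1)$ if $N=2$. The letter $K$ denotes positive constants depending only on $N$.

\section{Estimate for $\norm{u_3}_{L^\infty}$ at small energy}\label{sec-small}

In this section and the next, $N\geq2$, $c\in[0,1]$ and $u\in\E(\R^N)$ is a smooth solution of \eqref{TW}. For $1\leq j,k\leq N$, set
\begin{equation*}
T_{jk}=e(u)\delta_{jk}-\ptl_ju\cdot\ptl_ku,\qquad w_k=u\cdot(\ptl_1u\times\ptl_ku).
\end{equation*}
Since $u\cdot\ptl_ku=0$, the inner product of \eqref{TW} with $\ptl_ku$ gives
\begin{equation}\label{stress}
\sum_{j=1}^N\ptl_jT_{jk}=u_3\ptl_ku_3-\Delta u\cdot\ptl_ku=cw_k.
\end{equation}
Also, as $w_1=0$,
\begin{equation}\label{trace}
\tr T=(N-2)e(u)+u_3^2,\qquad
\abs{w}\leq\abs{\ptl_1u}\Big(\sum_{k\geq2}\abs{\ptl_ku}^2\Big)^{1/2}\leq e(u).
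\end{equation}

\begin{lemma}\label{lem-mono}
For all $y\in\R^N$ and $r\in(0,1]$, we have $\int_{B(y,r)}e(u)\leq3r^{N-2}E(u)$.
\end{lemma}

\begin{proof}
We may take $y=0$. Let $I(r)=\int_{B_r}e(u)$ and $\nu=x/\abs{x}$. On $\ptl B_r$ we have $(Tx)\cdot\nu=r(e(u)-\abs{\ptl_\nu u}^2)\leq re(u)$. By the divergence theorem, \eqref{stress} and \eqref{trace},
\begin{equation*}
rI'(r)\geq\int_{B_r}\div(Tx)=\int_{B_r}(\tr T+c\,x\cdot w)\geq(N-2-r)I(r).
\end{equation*}
Thus $\exp(r)r^{2-N}I(r)$ is nondecreasing, and its value at $r=1$ is at most $3E(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-small}]
Any smooth function $f$ satisfies, with $B=B(y,r)$,
\begin{equation*}
\abs{\grad f(y)}\leq\frac1{\abs{B}}\int_B\abs{\grad f}+Kr\sup_B\abs{\Delta f}.
\end{equation*}
Indeed, the Newtonian potential $p$ of $1_B\Delta f$ obeys $\abs{\grad p}\leq Kr\sup_B\abs{\Delta f}$, and $\grad(f-p)$ has the mean value property in $B$. By \eqref{TW}, $\abs{\Delta u}\leq3(1+\abs{\grad u}^2)$. So the Cauchy--Schwarz inequality and Lemma~\ref{lem-mono} provide $K_0=K_0(N)\geq1$ such that
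\begin{equation}\label{grad}
r\abs{\grad u(y)}\leq K_0\Big(E(u)^{1/2}+r^2+r^2\sup_{B(y,r)}\abs{\grad u}^2\Big),\qquad y\in\R^N,\ r\in(0,1].
\end{equation}

Put $R=E(u)^{1/4}$. We may assume $R>0$, and we take $\ve_0$ so small that $8K_0R\leq1$. We claim that $\abs{\grad u}\leq1$ everywhere. Suppose that $\abs{\grad u(z)}>1$. Let $y$ maximize $(R-\abs{x-z})\abs{\grad u(x)}$ over $\abs{x-z}\leq R$, and set $d=R-\abs{y-z}$ and $L=\abs{\grad u(y)}$. By maximality,
\begin{equation*}
dL>R\geq8K_0R^2\qquad\text{and}\qquad\abs{\grad u}\leq2L\ \text{ on }B(y,d/2).
\end{equation*}
Hence $r=4K_0R^2/L$ satisfies $r<d/2<R$, and \eqref{grad} yields
\begin{equation*}
4K_0R^2=rL\leq K_0\left(2R^2+4r^2L^2\right)=K_0R^2\left(2+64K_0^2R^2\right)\leq3K_0R^2.
\end{equation*}
This contradiction proves the claim.

Finally, if $\abs{u_3(z)}>1/2$ at some point $z$, the claim gives $\abs{u_3}\geq1/4$ on $B(z,1/4)$, so that $E(u)\geq\abs{B_{1/4}}/32$. This is excluded by decreasing $\ve_0$.
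\end{proof}

\section{Identities for solutions with $\norm{u_3}_{L^\infty}\leq1/2$}\label{sec-id}

We now write $v=u_3$ and assume $\abs{v}\leq1/2$. As $\R^N$ is simply connected, $u=(\vr\cos\theta,\vr\sin\theta,v)$ with $\vr=\sqrt{1-v^2}$ and a smooth real function $\theta$. We have $3/4\leq\vr^2\leq1$ and
\begin{equation}\label{polar}
\abs{\grad u}^2=\vr^{-2}\abs{\grad v}^2+\vr^2\abs{\grad\theta}^2,
\end{equation}
so that $v\in H^1(\R^N)$ and $\grad\theta\in L^2(\R^N)$. Since $u_1\grad u_2-u_2\grad u_1=\vr^2\grad\theta$, the third components of $u\times\eqref{TW}$ and of \eqref{TW} are
\begin{align}
\div(\vr^2\grad\theta-cv\,\mathbf e_1)&=0,\label{eq-theta}\\
-\Delta v&=\abs{\grad u}^2v-\vr^2v+c\vr^2\ptl_1\theta.\label{eq-v}
\end{align}
Consider the finite quantities
\begin{equation*}
A=\int\vr^{-2}\abs{\grad v}^2,\qquad M=\int v^2,\qquad P=c\int v\,\ptl_1\theta,\qquad Q=\int v^2\abs{\grad\theta}^2.
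\end{equation*}

\begin{lemma}\label{lem-id}
These quantities are related by
\begin{align}
\int\vr^2\abs{\grad\theta}^2&=P,\label{id1}\\
\int\vr^{-4}\abs{\grad v}^2&=Q+P-M,\label{id2}\\
\Big(1-\frac2N\Big)A&=P-M.\label{id3}
\end{align}
\end{lemma}

\begin{proof}
In $L^2(\R^N;\R^N)$, a divergence-free field is orthogonal to a curl-free one, because their Fourier transforms are respectively orthogonal and parallel to $\xi$. Applying this to the field in \eqref{eq-theta} and to $\grad\theta$ gives \eqref{id1}.

Fix $\chi\in C_0^\infty(\R^N)$ equal to $1$ near the origin, and let $\chi_n(x)=\chi(x/n)$. From $\grad(v\vr^{-2})=(1+v^2)\vr^{-4}\grad v$, \eqref{polar} and \eqref{eq-v}, we get
\begin{equation*}
\div(v\vr^{-2}\grad v)=\vr^{-4}\abs{\grad v}^2-v^2\abs{\grad\theta}^2+v^2-cv\,\ptl_1\theta.
\end{equation*}
The field $v\vr^{-2}\grad v$ and the right-hand side are integrable. Testing with $\chi_n$ and letting $n\to\infty$ gives \eqref{id2}.

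For \eqref{id3}, note that $\ptl_\theta u\times\ptl_vu=u$ when $u$ is viewed as a function of $(\theta,v)$. Therefore
\begin{equation*}
w_k=\ptl_1\theta\,\ptl_kv-\ptl_k\theta\,\ptl_1v=\ptl_k(v\,\ptl_1\theta)-\ptl_1(v\,\ptl_k\theta),
\end{equation*}
and \eqref{stress} becomes $\sum_j\ptl_jS_{jk}=0$, where
\begin{equation*}
S_{jk}=T_{jk}-cv\,\ptl_1\theta\,\delta_{jk}+cv\,\ptl_k\theta\,\delta_{j1}\in L^1(\R^N).
\end{equation*}
We test with $x_k\chi_n$. The functions $\ptl_j(x_k\chi_n)$ are uniformly bounded and tend pointwise to $\delta_{jk}$, so $\int S_{kk}=0$. Summing over $k$ and using \eqref{trace},
\begin{equation*}
(N-2)E(u)+M=(N-1)P.
\end{equation*}
By \eqref{polar} and \eqref{id1}, $2E(u)=A+P+M$. Substituting, we find $(N-2)A=N(P-M)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Since $\vr\leq1$, the left-hand side of \eqref{id2} is at least $A$. Subtracting \eqref{id3}, we obtain
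\begin{equation}\label{Q-lower}
Q\geq\frac2NA\geq\frac2N\int\abs{\grad v}^2.
\end{equation}
Next, \eqref{id1} says that $\int\abs{\grad\theta}^2=P+Q$, while \eqref{id3} gives $P\geq M\geq c^2M$. Hence
\begin{equation*}
\int\abs{\grad\theta-cv\,\mathbf e_1}^2=(P+Q)-2P+c^2M\leq Q.
\end{equation*}
By the triangle inequality and $\abs{v}\leq1/2$,
\begin{equation*}
Q^{1/2}=\norm{v\grad\theta}_{L^2}\leq\norm{v(\grad\theta-cv\,\mathbf e_1)}_{L^2}+c\norm{v^2}_{L^2}\leq\frac12Q^{1/2}+c\norm{v^2}_{L^2}.
\end{equation*}
Thus $Q\leq4c^2\int v^4$, which together with \eqref{Q-lower} proves \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem-smooth}, $u$ is smooth. Suppose that $E(u)\leq\ve_0$, so that $v=u_3$ satisfies $\abs{v}\leq1/2$ by Proposition~\ref{prop-small}. We have $\grad v\not\equiv0$. Otherwise $v\in L^2(\R^N)$ would vanish, \eqref{id1} would give $\grad\theta=0$, and $u$ would be trivial. Now
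\begin{equation*}
\norm{v^2}_{L^2}\leq K\norm{v}_{L^N}\norm{\grad v}_{L^2}.
\end{equation*}
For $N=2$ this is the Sobolev inequality $\norm{f}_{L^2}\leq K\norm{\grad f}_{L^1}$ with $f=v^2$, followed by Cauchy--Schwarz. For $N\geq3$ it is H\"older's inequality, followed by $\norm{v}_{L^{2N/(N-2)}}\leq K\norm{\grad v}_{L^2}$. Since $\int\abs{v}^N\leq\int v^2\leq2E(u)$, Proposition~\ref{prop-key} implies
\begin{equation*}
0<\int\abs{\grad v}^2\leq2N\int v^4\leq K_1E(u)^{2/N}\int\abs{\grad v}^2,
\end{equation*}
with $K_1=K_1(N)$. The theorem follows with $\mu=\min\{\ve_0,K_1^{-N/2}\}$.
\end{proof}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{teo}{0}
\section*{Appendix}

The smoothness of the solutions is known (see \cite{dL} and the references there), and nothing in this appendix is new. We include the argument to show that it involves no small-energy estimate. Besides linear elliptic regularity, it uses three classical facts.

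\begin{enumerate}
\item[(a)] \emph{Wente's lemma} \cite{Wente,BC}. If $D\subset\R^2$ is a disc and $a,b\in H^1(D)$, then $-\Delta\psi=\grad^\perp b\cdot\grad a$ has a solution $\psi\in H^1_0(D)\cap C(\bar D)$.

\item[(b)] \emph{The iteration lemma} \cite[Chapter~III]{Giaquinta}. Given $C_1>0$ and $0<\beta<\alpha$, there are $\ve,C>0$ with the following property. If $C_2\geq0$ and $\phi\geq0$ is nondecreasing, with $\phi(s)\leq C_1((s/r)^\alpha+\ve)\phi(r)+C_2r^\beta$ for $0<s\leq r\leq r_0$, then $\phi(s)\leq C(r_0^{-\beta}\phi(r_0)+C_2)s^\beta$ for $0<s\leq r_0$.

\item[(c)] \emph{Campanato's criterion} \cite[Chapter~III]{Giaquinta}. Let $0<\gamma<1$ and $f\in L^2_{\loc}(\R^N;\R^\ell)$. If $\min_{p\in\R^\ell}\int_{B(y,r)}\abs{f-p}^2=O(r^{N+2\gamma})$ as $r\to0$, locally uniformly in $y$, then $f\in C^{0,\gamma}_{\loc}(\R^N)$.
\end{enumerate}

\begin{lemma}\label{lem-smooth}
Let $N\geq2$, $c\in[0,1]$, and let $u\in\E(\R^N)$ be a solution of \eqref{TW}, continuous if $N\geq3$. Then $u\in C^\infty(\R^N)$.
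\end{lemma}

\begin{proof}
The right-hand side of \eqref{TW} is bounded by $3(1+\abs{\grad u}^2)\in L^1_{\loc}$. We may therefore use test functions in $H^1_0\cap L^\infty$ of any ball.

\emph{Continuity for $N=2$} (H\'elein's argument \cite{Helein}). Write \eqref{TW} as $-\Delta u=\abs{\grad u}^2u+g$ with $g\in L^2$, and let $V_{ij}=u_i\grad u_j-u_j\grad u_i$. Then
\begin{equation*}
-\Delta u_i=\sum_{j=1}^3V_{ij}\cdot\grad u_j+g_i,\qquad\div V_{ij}=u_jg_i-u_ig_j\in L^2.
\end{equation*}
On a disc $D$ we thus have $V_{ij}=\grad a_{ij}+\grad^\perp b_{ij}$, with $a_{ij}\in H^2(D)$ and $b_{ij}\in H^1(D)$. As $\grad a_{ij}\in L^6(D)$, it follows that $\Delta u_i+\sum_j\grad^\perp b_{ij}\cdot\grad u_j\in L^{3/2}(D)$. By (a) and the embedding $W^{2,3/2}(D)\subset C(\bar D)$, $u_i$ differs from a continuous function by a harmonic one, so it is continuous.

\emph{From continuity to smoothness.} We consider balls $B_r$, $r\leq1$, centered in an arbitrary fixed compact set. Let $\omega(r)$ be the supremum of the oscillations of $u$ on these balls, so that $\omega(r)\to0$ as $r\to0$. Put
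\begin{equation*}
\Phi(r)=\int_{B_r}(1+\abs{\grad u}^2),\qquad\Psi(r)=\min_{p\in\R^{3N}}\int_{B_r}\abs{\grad u-p}^2.
\end{equation*}
Let $h$ be harmonic in $B_r$ with $u-h\in H_0^1(B_r)$. The maximum principle gives $\abs{u-h}\leq K\omega(r)$, so testing \eqref{TW} with $u-h$ yields $\int_{B_r}\abs{\grad(u-h)}^2\leq K\omega(r)\Phi(r)$. Combining this with the interior estimates for the harmonic function $\grad h$, we get, for $0<s\leq r$,
\begin{equation*}
\Phi(s)\leq K\big((s/r)^N+\omega(r)\big)\Phi(r),\qquad\Psi(s)\leq K(s/r)^{N+2}\Psi(r)+K\omega(r)\Phi(r).
\end{equation*}
By (b), the first inequality gives $\Phi(r)=O(r^{N-1/2})$. The Poincar\'e inequality and (c) then show that $u\in C^{0,3/4}_{\loc}(\R^N)$, whence $\omega(r)\Phi(r)=O(r^{N+1/4})$. By (b) again, the second inequality gives $\Psi(r)=O(r^{N+1/4})$, and so $\grad u\in C^{0,1/8}_{\loc}(\R^N)$ by (c). The right-hand side of \eqref{TW} is now locally H\"older continuous, and repeated use of the Schauder estimates gives $u\in C^\infty(\R^N)$.
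\end{proof}

\end{document}
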